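\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{comparison}{Comparison}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{theorem}{Theorem}

\newcommand{\PAB}{\mathrm{PAB}}
\newcommand{\UPA}{\mathrm{UPA}}
\newcommand{\Ld}{L_{\mathrm{det}}}
\newcommand{\Lr}{L_{\mathrm{rand}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rb}{\mathbf{b}}

\title{Random Bids and Minimax Loss in Multi-Unit Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kasberger and Woodward characterize the deterministic bids that minimize worst-case loss in pay-as-bid and uniform-price auctions. We allow the bidder to randomize. In the uniform-price auction this strictly lowers minimax loss for every marginal value function. With a divisible good, an explicit random bid holds loss to $\kappa\approx0.21506$ times the value of the entire supply, and under constant marginal values no random bid does better; the deterministic constant is $1/4$. In the pay-as-bid auction randomization helps only when units are discrete, and it then lowers loss exactly to its divisible-good level. We also give sharp comparisons of the two formats. In particular, with $M$ units the largest possible ratio of pay-as-bid to uniform-price minimax loss is $e\ln\ln M+O(1)$.
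\end{abstract}

\section{Introduction}

Government debt and electricity are commonly traded in pay-as-bid and uniform-price auctions. A participant in such an auction must submit a whole demand curve, often with little idea of what rivals will do. \citet{KW} propose that this bidder minimize worst-case loss, the largest amount by which expected utility can fall short of the utility from a best response. They characterize the optimal bids for arbitrary decreasing marginal values, and show that minimax loss is lower under uniform pricing.\footnote{Our references to their results are to the version dated April 2023.}

Their optimization is over deterministic bids. For a single unit of value $v$ this restriction is known to matter: minimax loss is $v/2$ with a deterministic bid and $v/e$ with a random one. With many units it is less clear what to expect, because a downward-sloping demand curve already spreads the bidder's offers over many prices. In this paper we remove the restriction. We find that a sloping curve is a perfect substitute for randomization under pay-as-bid pricing, and is never one under uniform pricing.

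Our main results concern the uniform-price auction. For every marginal value function, with discrete units or a divisible good, every deterministic bid is strictly suboptimal (Theorem~\ref{thm:strict}). For a divisible good we find the best guarantee that holds for all values: minimax loss is at most $\kappa\approx0.21506$ times the value of the entire supply, where $\kappa$ solves an explicit system of equations (Theorem~\ref{thm:kappa}). Under constant marginal values this is the exact minimax loss, and we construct an optimal random bid. The best deterministic bid in that case loses one quarter of total value.

In the pay-as-bid auction we determine randomized minimax loss for all values (Theorem~\ref{thm:pab}). With a divisible good, the deterministic bid of \citeauthor{KW} remains optimal. With discrete units it does not, and the bidder should sample the divisible-good bid at a random point within each unit.

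We then quantify the ranking of the formats. With a divisible good, uniform-price minimax loss is at most $e/4\approx0.68$ times pay-as-bid minimax loss, and for deterministic bids this factor is best possible (Comparison~\ref{cmp:lower}). In the other direction, the advantage of uniform pricing is unbounded but grows very slowly. With $M$ units, the largest ratio of the two losses is $e\ln\ln M+O(1)$, whether or not the bidder randomizes (Comparison~\ref{cmp:upper}). We do not obtain a closed form for the optimal random uniform-price bid when marginal values vary; in that case we reduce the problem to a linear program.

The minimax criterion goes back to \citet{Savage}. The single-unit constants above are those of the pricing problem of \citet{BS}, and \citet{KS} develop the loss approach for first-price auctions. The work closest to our pay-as-bid result is \citet{KM}, who find the minimax-regret random strategy in a single-item first-price auction when the bidder's value is drawn from a known distribution. Once our Lemma~\ref{lem:loss} is in hand, their objective is our pay-as-bid objective, with quantiles of the value distribution in the role of quantities. The saddle point behind Theorem~\ref{thm:pab} is therefore theirs; we add the reduction and its consequences for discrete units. Uniform-price loss does not reduce to their problem, since the price paid for one unit depends on the bids for others.

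Describing a random bid by the probability that it passes above each point is the idea of the offer distribution function of \citet{AHP}. Random bids scaled by average value, which we use in Theorem~\ref{thm:kappa}, appear in the efficiency bounds of \citet{KMST}. \citet{PP} also compare the two formats by regret, but they study learning rates in repeated auctions, whereas our bidder bids once.

Section~\ref{sec:model} sets out the model and Section~\ref{sec:example} gives an example. Section~\ref{sec:loss} derives the worst-case loss of a random bid, and Section~\ref{sec:bids} contains the results on optimal bids. Section~\ref{sec:conclusion} lists what remains open. All proofs are in the appendix.

\section{Model}\label{sec:model}

A quantity $Q>0$ is for sale. The bidder's marginal value $v\colon(0,Q]\to(0,\infty)$ is bounded, weakly decreasing and left-continuous, with supremum $\bar v$. We write
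\[
V(q)=\int_0^q v(x)\,dx,\qquad W(q,p)=\int_q^Q (v(x)-p)_+\,dx,\qquad W(p)=W(0,p),
\]
with $W(q,p)=0$ for $q>Q$. Demand at price $p$, denoted $D(p)$, is the length of the interval $\{x: v(x)>p\}$.

A bid is a weakly decreasing, left-continuous function $b\colon(0,Q]\to[0,\infty)$. Opponents matter only through residual supply, a weakly increasing, left-continuous function $S\colon(0,Q]\to[0,\infty]$, where $S(x)$ is the price needed to win quantity $x$. The bidder receives $q=\sup\{x: b(x)\ge S(x)\}$, with $\sup\emptyset=0$.\footnote{Thus ties favor the bidder. The proof of Lemma~\ref{lem:loss} shows that for bids below value, worst-case loss is the same under any tiebreaking rule. An infinite price stands for a prohibitively high opposing bid.} In the \emph{pay-as-bid} auction the payment is $\int_0^q b(x)\,dx$. In the \emph{uniform-price} auction it is $qP$, where $P=\min\{b(q),S(q+)\}$ is the last accepted bid and $S(Q+)=\infty$. Utility $u(b,S)$ is $V(q)$ less the payment.

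We call this the \emph{divisible case}. In the \emph{multi-unit case}, $Q=M$ is an integer and $v$, $b$ and $S$ are constant on each interval $(k-1,k]$. We then write $v_k=v(k)$ and $b_k=b(k)$.

\subsection{Loss and regret}

The bidder chooses a random bid $\rb$, whose realization is independent of opponents' bids. If residual supply has distribution $\mu$, the bidder's loss is
\[
\sup_{\tilde b}\E_\mu\, u(\tilde b,S)-\E_\mu\,\E\, u(\rb,S).
\]
Every $\mu$ is deemed possible, and \emph{worst-case loss} $L(\rb)$ is the supremum of loss over $\mu$. Moving the supremum over $\tilde b$ inside the expectation can only raise loss, and it changes nothing when $\mu$ is a point mass. Worst-case loss is therefore worst-case expected regret,
\begin{equation}\label{eq:regret}
L(\rb)=\sup_S\Big[\sup_{\tilde b}u(\tilde b,S)-\E\,u(\rb,S)\Big].
\end{equation}
We let $\Ld$ and $\Lr$ be the infima of worst-case loss over deterministic and over random bids. Superscripts $\PAB$ and $\UPA$ indicate the format.

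\section{Illustrative example}\label{sec:example}

Let the good be divisible, with $Q=1$ and $v\equiv1$. Lemma~\ref{lem:loss} below shows that it is enough to consider residual supplies that offer some quantity $q$ at a price just above $p$, and nothing more. Let $y=1-p$ be the bidder's margin at this price, so that a best response earns $qy$.

\subsection*{Pay-as-bid auctions}

The worst case has $q=1$. The bid $b(x)=1-e^{x-1}$ earns $(y-1/e)_+$, so its worst-case loss is $1/e$. This equals the randomized minimax loss for a single indivisible unit. The bidder uses the quantity dimension in place of a lottery, and a further lottery adds nothing.

\subsection*{Uniform-price auctions}

A deterministic bid loses at least $1/4$. If $b(1/2)\ge1/2$, it overpays by at least $1/4$ when half the supply is free. Otherwise it forgoes at least $1/4$ when the whole supply is offered at price $1/2$. The bid $1-x$ attains this bound.

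Suppose instead that the bidder tosses a fair coin to choose between the bids $(1-5x/4)_+$ and $1-4x/5$. There are three possibilities.

\emph{Case 1: $y>5q/4$.} Both bids are too high. Expected regret is $q(y-41q/40)\le10/41$.

\emph{Case 2: $y\le4q/5$.} Both bids are too low. Expected regret is $y(q-41y/40)\le10/41$.

\emph{Case 3: $4q/5<y\le5q/4$.} One bid is too high and the other is too low. Expected regret is $qy-\frac25(q^2+y^2)\le1/5$.

Worst-case loss is thus $10/41<1/4$. The gain arises because Case 1 depends on the average price bid for a given quantity, while Case 2 depends on the average quantity demanded at a given price. For a random bid these two averages need not lie on the same curve. Case 3 limits how far the two can be pulled apart.

\section{Loss in auctions with random bids}\label{sec:loss}

For a bid $b$, a quantity $q\in(0,Q]$ and a price $p\ge0$, define
\begin{align}
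R^\PAB(b;p)&=\int_0^Q(b(x)-p)_+\,dx+\int_0^Q(v(x)-p)_+\one\{b(x)\le p\}\,dx,\label{eq:Rpab}\\
R^\UPA(b;q,p)&=q\,(b(q)-p)_++\int_0^q(v(x)-p)_+\one\{b(x)\le p\}\,dx.\label{eq:Rupa}
\end{align}
Borrowing terms from \citeauthor{KW}, we call the first summand in each line \emph{overbidding regret} and the second \emph{underbidding regret}. They condition regret on the quantity won. That quantity is now random, so we index regret by the residual supply instead.

\begin{lemma}[Worst-case loss of a random bid]\label{lem:loss}
In both the divisible and the multi-unit case, replacing $\rb$ by $\min\{\rb,v\}$ does not raise worst-case loss in either format. If $\rb\le v$, then
\[
L^\PAB(\rb)=\sup_p\E R^\PAB(\rb;p)\qquad\text{and}\qquad L^\UPA(\rb)=\sup_{q,p}\E R^\UPA(\rb;q,p).
\]
\end{lemma}

Truncating a bid at $v$ does not raise \eqref{eq:Rpab} or \eqref{eq:Rupa} either. Hence we may assume $\rb\le v$ when bounding minimax loss from below, and may ignore this constraint when bounding it from above. In both formats we also have
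\begin{equation}\label{eq:lipschitz}
\sup_x|b(x)-b'(x)|\le\delta\quad\Longrightarrow\quad R(b';\cdot,p)\le R(b;\cdot,p+\delta)+3Q\delta .
\end{equation}

\begin{observation}[Computation]\label{obs:lp}
In the multi-unit uniform-price auction, fix $\delta>0$ and $N=\lceil v_1/\delta\rceil$. Choose numbers $F_{kj}\in[0,1]$, for $1\le k\le M$ and $0\le j\le N$, weakly increasing in both indices and with $F_{kN}=1$, to minimize
\[
\max_{k,j}\Big[k\delta\sum_{i\ge j}(1-F_{ki})+\sum_{m\le k}(v_m-j\delta)_+F_{mj}\Big].
\]
The value of this linear program lies between $\Lr^\UPA$ and $\Lr^\UPA+3M\delta$.
\end{observation}

To see this, let $U$ be uniform on $(0,1)$ and bid $\rb_k=\delta\min\{j:F_{kj}\ge U\}$. This bid is decreasing in $k$, and the bracket is its expected regret at $(k,j\delta)$. Between grid prices expected regret is decreasing in $p$. Conversely, rounding any random bid below value down to the grid costs at most $3M\delta$, by \eqref{eq:lipschitz}.

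\section{Minimax-loss random bids}\label{sec:bids}

\subsection{Pay-as-bid auctions}

Consider the equation
\begin{equation}\label{eq:bstar}
W(b^\star(q))=V(q)+\int_q^Q b^\star(x)\,dx\qquad\text{for all }q\in(0,Q].
\end{equation}
It is the integrated form of the differential equation that \citeauthor{KW} obtain for Lipschitz marginal values. We show that for every $v$ it has a unique solution with $0\le b^\star\le v$, and that this solution is continuous and strictly decreasing with $b^\star(Q)=0$. Let $L^\star=\int_0^Q b^\star(x)\,dx$.

\begin{theorem}[Random bids in pay-as-bid]\label{thm:pab}
In the divisible case, $\Lr^\PAB=\Ld^\PAB=L^\star$, and $b^\star$ is optimal. In the multi-unit case, $\Lr^\PAB=L^\star<\Ld^\PAB$, and an optimal random bid is
\[
\rb_k=b^\star(k-U),\qquad U\text{ uniform on }(0,1).
\]
If $v_1>\dots>v_M$, then under every optimal random bid the bid for unit $k$ has density $D(p)/(v_k-p)$ on $[b^\star(k),b^\star(k-1)]$.
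\end{theorem}

The multi-unit solution can be computed backward from the last unit. Set $p_M=0$, and choose $p_{k-1}$ so that $\int_{p_k}^{p_{k-1}}D(p)/(v_k-p)\,dp=1$. Then $p_k=b^\star(k)$ and minimax loss is $W(p_0)$. With a constant value $v$ per unit, randomization lowers loss from $Mv\,(M/(M+1))^M$ to $Mv/e$.

\subsection{Uniform-price auctions}

The gain in Section~\ref{sec:example} is not special to constant values.

\begin{theorem}[No deterministic bid is optimal in uniform-price]\label{thm:strict}
For every $v$, in both the divisible and the multi-unit case, $\Lr^\UPA<\Ld^\UPA$.
\end{theorem}

A coin toss between two bids is enough for a strict improvement. To state the size of the best guarantee, let $(a,s,\kappa)$ be the unique solution, with $0<a<1/2$ and $1/e<s<1$, of
\begin{equation}\label{eq:constants}
a(1-a)=s\ln\frac1s=\kappa,\qquad s-a=\kappa\ln\frac{s}{a^2}.
\end{equation}
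Numerically, $a\approx0.3131$, $s\approx0.7510$ and $\kappa\approx0.21506$.

\begin{theorem}[Sharp loss guarantee in uniform-price]\label{thm:kappa}
In the divisible case, for every $v$,
\[
\Lr^\UPA\le\kappa\,V(Q),
\]
with equality when $v$ is constant. There is an explicit random bid $\rb^\circ$ that is optimal for $Q=1$ and $v\equiv1$, and for every $v$ the bound is achieved by
\begin{equation}\label{eq:rescale}
\rb(q)=\frac{V(q)}{q}\;\rb^\circ\!\left(\frac{V(q)}{V(Q)}\right).
\end{equation}
\end{theorem}

Under constant values, the worst case mixes three kinds of residual supply. In the notation of Section~\ref{sec:example}, a quantity between $a$ and $s$ is free; or the whole supply is offered at a margin between $a$ and $s$; or an intermediate offer is made with $qy=s$. Offers of the third kind play no role against a deterministic bid, whose worst case is always a free quantity or a flat price. The optimal bid $\rb^\circ$ is deterministic for quantities up to $a$ and then fans out, so as to hold expected regret to exactly $\kappa$ against all three kinds of offer.

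The rescaling \eqref{eq:rescale} measures quantity by the value it delivers, and price as a share of average value. It turns every residual supply into a residual supply of the constant-value problem and preserves utility up to the factor $V(Q)$. This is why constant values are the hardest case.

\subsection{Comparison of auction formats}

Since $R^\UPA(b;q,p)\le R^\PAB(b;p)$, the ranking found by \citeauthor{KW} extends to random bids: $\Lr^\UPA\le\Lr^\PAB$. We now ask how small and how large the gap can be.

\begin{comparison}[Smallest advantage of uniform pricing]\label{cmp:lower}
In the divisible case, for every $v$,
\[
\Lr^\UPA<\Ld^\UPA\le\frac e4\,\Lr^\PAB .
\]
The second inequality is an equality when $v$ is constant.
\end{comparison}

\begin{comparison}[Largest advantage of uniform pricing]\label{cmp:upper}
In the multi-unit case, let $H_M=\sum_{k=1}^M1/k$. For every $v$,
\[
\Ld^\PAB\le(e\ln H_M+19)\,\Lr^\UPA .
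\]
For $v_k=e/(k+1)$ we have $\Ld^\UPA\le1$ and $\Lr^\PAB\ge e\ln\ln M-O(1)$. Hence, with deterministic or random bids in either format, the supremum over $v$ of the ratio of pay-as-bid to uniform-price minimax loss is $e\ln\ln M+O(1)$.
\end{comparison}

The two formats differ most when value is spread evenly over many scales of quantity. Under uniform pricing only the marginal bid is paid, so the bidder can treat each scale separately. Under pay-as-bid pricing, overpayments accumulate over the roughly $\ln M$ scales. The bidder responds by shading bids by a factor of about $\ln M$, and the value forgone is proportional to the logarithm of that factor.

\section{Conclusion}\label{sec:conclusion}

Among the four settings we consider, a deterministic bid minimizes worst-case loss only in the divisible pay-as-bid auction. Two questions about the uniform-price auction remain open. First, for nonconstant values we have a sharp general bound and a linear program, but no closed form for the optimal random bid. Second, our results place the supremum of $\Lr^\UPA/\Lr^\PAB$ in the divisible case between $e\kappa\approx0.585$ and $e/4\approx0.680$, and do not determine it. We have also not treated limits on the number of bid points or first-rejected-bid pricing.

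\appendix

\section{Omitted proofs}

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
\emph{Truncation.} Fix $S$, and let $b$ and $b'=\min\{b,v\}$ win $q$ and $q'\le q$. On $(q',q]$ we have $b'<S\le b$, so $v<S\le b$. In the pay-as-bid auction, $b'$ therefore drops only unprofitable units and pays less for the others. In the uniform-price auction the dropped units have $v<S(q)\le P$. The new price $P'$ is at most $P$: if $q'=q$ because $b'\le b$, and otherwise because $P'\le S(q'+)\le S(q)$. Thus $u(b',S)\ge u(b,S)$ in both formats.

From now on let $b\le v$. Then
\begin{equation}\label{eq:Rpab2}
R^\PAB(b;p)=W(p)-\int_0^Q(v-b)\one\{b>p\}\,dx .
\end{equation}
In both formats, winning $z$ costs at least $zS(z)$, and bidding $S(z)$ on $(0,z]$ and zero afterward earns at least $V(z)-zS(z)$. So the best-response utility in \eqref{eq:regret} is the supremum of $V(z)-zS(z)$ over feasible quantities $z\ge0$.

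\emph{Upper bound.} Fix $z>0$ with $p=S(z)<\infty$, and let $b$ win $q$. In the pay-as-bid auction every $x\le z$ with $b(x)>p$ is won, so
\[
V(z)-zp-u(b,S)\le\int_0^z\big[(v-p)_+-(v-b)\one\{b>p\}\big]dx\le R^\PAB(b;p),
\]
the integrand being nonnegative on $(0,Q]$. In the uniform-price auction, suppose first that $q\ge z$. Then $P\le b(q)\le v(q)$, so $u(b,S)\ge V(z)-zP\ge V(z)-zb(z)$. If instead $q<z$, then $P\le p$, so $u(b,S)\ge V(q)-qp$, and $b\le p$ on $(q,z]$. In both cases $V(z)-zp-u(b,S)\le R^\UPA(b;z,p)$. The choice $z=0$ contributes nothing, since $u(b,S)\ge0$. Taking expectations gives the upper bounds.

\emph{Lower bound.} In the pay-as-bid auction take $S\equiv p+\varepsilon$. As $\varepsilon\downarrow0$, regret converges to \eqref{eq:Rpab2}.

In the uniform-price auction we may assume $0<q\le D(p)$, since for larger $q$ overbidding regret is zero and underbidding regret does not change. In the multi-unit case we may take $q$ to be an integer, since \eqref{eq:Rupa} is increasing in $q$ on each $(k-1,k]$. Let $S_\varepsilon$ equal $p+\varepsilon$ on $(0,q]$ and $\infty$ afterward. If $b(q)>p$, then for small $\varepsilon$ the bidder wins $q$ at price $b(q)$. Otherwise the price is $p+\varepsilon$, and the quantity won converges to $\sup\{x:b(x)>p\}$. In both cases $V(q)-q(p+\varepsilon)-u(b,S_\varepsilon)\to R^\UPA(b;q,p)$. Bounded convergence completes the proof.
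\end{proof}

\subsection{Analysis of pay-as-bid auctions}

Let $\Pi\ge0$ be a random price with distribution function $\Phi$. By \eqref{eq:Rpab2}, every $b\le v$ satisfies
\begin{equation}\label{eq:average}
\E R^\PAB(b;\Pi)\ge\int_0^Q g_\Phi(v(x))\,dx,\qquad g_\Phi(u)=\int_0^u\Phi(t)\,dt-\max_{0\le t\le u}(u-t)\Phi(t)\ge0 .
\end{equation}
So $\int_0^Qg_\Phi(v(x))\,dx$ is a lower bound on $\Lr^\PAB$, in both the divisible and the multi-unit case.

\begin{proof}[Proof of Theorem~\ref{thm:pab}]
The saddle point is the one in \citet{KM}. We give a short derivation because we need the conditions for equality.

\emph{The bid $b^\star$.} On $[0,\bar v]$ the function $W$ decreases strictly from $V(Q)$ to $0$, with slope $-D(p)$, and $W(p)/\bar v\le D(p)\le Q$. Since $W(v(q))=V(q)-qv(q)$, the map
\[
b\mapsto W^{-1}\Big(V(q)+\int_q^Qb\,dx\Big)
\]
preserves the set $\{0\le b\le v\}$. For each $q_0>0$, $W^{-1}$ is Lipschitz on $[V(q_0),V(Q)]$. Picard iteration on the intervals $[q_0,Q]$ therefore gives a unique solution of \eqref{eq:bstar}. It is continuous, and $b^\star(Q)=0$. Moreover,
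\[
Q\,(v(q)-b^\star(q))\ge W(b^\star(q))-W(v(q))\ge qv(Q)+\int_q^Qb^\star\,dx .
\]
The right side is continuous and positive on $[0,Q]$, so $v-b^\star$ is bounded away from zero. The right side of \eqref{eq:bstar} has derivative $v-b^\star$ almost everywhere, so $b^\star$ is strictly decreasing. Let $p_0=b^\star(0+)$, which we also write $b^\star(0)$, so that $W(p_0)=L^\star$. Let $X\colon[0,p_0]\to[0,Q]$ be the inverse of $b^\star$. By \eqref{eq:bstar} and \eqref{eq:Rpab2}, $R^\PAB(b^\star;p)=L^\star$ for $p\le p_0$, and $R^\PAB(b^\star;p)=W(p)\le L^\star$ for $p>p_0$.

\emph{The lower bound.} Let
\[
\Phi(p)=\exp\Big(-\int_p^{p_0}\frac{dt}{v(X(t))-t}\Big)\qquad\text{for }0\le p\le p_0 .
\]
This distribution has an atom at zero and a positive density on $(0,p_0)$. For $t<\min\{p_0,v(x)\}$, the logarithmic derivative of $(v(x)-t)\Phi(t)$ is
\[
\frac1{v(X(t))-t}-\frac1{v(x)-t}.
\]
It is nonnegative for $t<b^\star(x)$ and nonpositive for $t>b^\star(x)$. Beyond $p_0$ the function is strictly decreasing. Hence $t=b^\star(x)$ is a maximizer, and $b^\star$ attains equality in \eqref{eq:average}. It follows that $\Lr^\PAB\ge L^\star$, which settles the divisible case.

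\emph{The multi-unit case.} The bid $\rb_k=b^\star(k-U)$ is decreasing in $k$. Because $v$ is constant on each $(k-1,k]$, we have $\E R^\PAB(\rb;p)=R^\PAB(b^\star;p)$ for every $p$. So this bid is optimal.

Now let $\rb\le v$ be any optimal random bid. Its expected regret is at most $L^\star$ at every price and at least $L^\star$ on average under $\Phi$. By right-continuity in $p$,
\begin{equation}\label{eq:tight}
\sum_k\E\big[(v_k-\rb_k)\one\{\rb_k>p\}\big]=W(p)-L^\star\qquad\text{for all }p\in[0,p_0).
\end{equation}
For a deterministic bid the left side is a step function, so \eqref{eq:tight} fails. The infimum $\Ld^\PAB$ is attained, by \eqref{eq:lipschitz} and compactness, and so $\Ld^\PAB>L^\star$.

Finally, equality in \eqref{eq:average} requires that $\rb_k$ almost surely maximize $(v_k-t)\Phi(t)$. When values are distinct, the set of maximizers is $[b^\star(k),b^\star(k-1)]$. On the interior of this interval, \eqref{eq:tight} then says that $\rb_k$ has density $D(p)/(v_k-p)$. This density has total mass one, because it is also the density of the atomless variable $b^\star(k-U)$. An optimal bid cannot exceed value with positive probability, since its truncation is optimal and hence strictly below value.
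\end{proof}

\subsection{Analysis of uniform-price auctions}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Write $L=\Ld^\UPA$. A deterministic bid $b\le v$ with loss at most $L'$ satisfies $b(q)\le L'/q$. Evaluating underbidding regret at the price $L'/q$ and letting $L'\downarrow L$ gives
\begin{equation}\label{eq:isoloss}
W(q,L/q)\le L\quad\text{(divisible case)},\qquad W(k-1,L/k)\le L\quad\text{(multi-unit case)}.
\end{equation}
In particular $L>0$. In each case we mix two bids $b^-<b^+$ with equal probability. We show that for small $\varepsilon>0$ expected regret is below $L$, uniformly in $(q,p)$.

\emph{The divisible case.} Fix an integer $n\ge4Q\bar v/L$, let $f(q)=(q/Q)^n$, and set
\[
b^\pm(q)=\frac Lq\big(1-\varepsilon^3\pm\varepsilon f(q)\big).
\]
For small $\varepsilon$ these functions are positive and strictly decreasing on $(0,3Q]$.

If $p<b^-(q)$, there is no underbidding regret, and expected regret is at most $L(1-\varepsilon^3)$. If $p\ge b^-(q)$, overbidding regret is at most $2L\varepsilon$, and $p\ge L/(2Q)$. Underbidding regret vanishes for $p\ge\bar v$, so it remains to consider $p\in[L/(2Q),\bar v]$. Let $q_0=L/p$, and let $X^\pm=q_0(1+\xi^\pm)$ solve $b^\pm(X^\pm)=p$. Then $\xi^\pm=-\varepsilon^3\pm\varepsilon f(q_0)(1+\xi^\pm)^n$, so that, uniformly in $p$,
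\[
\xi^\pm=\pm\varepsilon f(q_0)+n\varepsilon^2f(q_0)^2+O(\varepsilon^3).
\]
The underbidding regret of $b^\pm$ is at most $W(X^\pm,p)=W(q_0,p)+O(\varepsilon)\le L+O(\varepsilon)$.

If $p<b^+(q)$, only $b^-$ has underbidding regret, and expected regret is at most $L/2+O(\varepsilon)$. The same bound holds if $W(q_0,p)\le L/2$. So suppose that $p\ge b^+(q)$, which rules out overbidding regret, and that $W(q_0,p)>L/2$. Writing $D=D(p)$, we have $D-q_0>L/(2\bar v)$, so $X^\pm<D$ for small $\varepsilon$. For $X=X^\pm$ and $\xi=\xi^\pm$, \eqref{eq:isoloss} gives
\begin{align*}
L\ge\int_X^D\Big(v-\frac LX\Big)dx&=W(X,p)+(D-X)\frac{p\,\xi}{1+\xi}\\
&=W(X,p)+p\big[(D-q_0)\xi-D\xi^2\big]+O(\varepsilon^3).
\end{align*}
Averaging over the two signs, expected regret is at most
\[
L-p\,\varepsilon^2f(q_0)^2\big[n(D-q_0)-D\big]+O(\varepsilon^3).
\]
The bracket is at least $Q$, and $p$ and $f(q_0)$ are bounded away from zero. This proves the claim.

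\emph{The multi-unit case.} Let $b_k^+=L/k+\varepsilon$ and $b_k^-=L/k-3\varepsilon$. By \eqref{eq:isoloss}, the underbidding regret of $b^-$ never exceeds $L+3M\varepsilon$. Consider an integer quantity $k$ and a price $p$. If $p<b_k^-$, expected regret is at most $L-\varepsilon$. If $b_k^-\le p<b_k^+$, it is at most $L/2+O(\varepsilon)$.

If $p\ge b_k^+$, there is no overbidding regret. Let $j$ be the first index with $b_j^+\le p$. As long as $W(j-1,\cdot)$ is positive it falls at rate at least one, so
\[
W(j-1,p)\le\big(L-(p-L/j)\big)_+ .
\]
If $j=1$ or $p<b_{j-1}^-$, both bids have regret at most $W(j-1,p)\le L-\varepsilon$. Otherwise $p-L/j\ge L/M^2-3\varepsilon$, and expected regret is at most $L-L/(2M^2)+O(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
In Steps 2--5 we take $Q=1$ and $v\equiv1$. We describe a bid by its margin $Y=1-b$, which is increasing, and a price $p<1$ by $y=1-p$. Regret is zero for $p\ge1$, and otherwise \eqref{eq:Rupa} becomes
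\begin{equation}\label{eq:flat}
q\,(y-Y(q))_++y\int_0^q\one\{Y(x)\ge y\}\,dx .
\end{equation}

\emph{Step 1: the constants.} For $\kappa\in(0,1/4)$, the first two equations in \eqref{eq:constants} determine $a\in(0,1/2)$ and $s\in(1/e,1)$, with $a'=1/(1-2a)$ and $s'=-1/(1+\ln s)$. The function $\Delta(\kappa)=s-a-\kappa\ln(s/a^2)$ has derivative $-\ln(s/a^2)<0$. Direct evaluation gives $\Delta\approx-0.0014$ when $s=0.750$ and $\Delta\approx0.0015$ when $s=0.752$. So \eqref{eq:constants} has a unique solution. With $\sigma=\sqrt s$ and $\ell=\ln(1/s)=\kappa/s$, it satisfies
\begin{equation}\label{eq:numbers}
0.750<s<0.752,\qquad0.866<\sigma<0.8672,\qquad0.285<\ell<0.288 .
\end{equation}

\emph{Step 2: the lower bound.} Draw $Z$ with density $1/(\Lambda z)$ on $[a,s/a]$, where $\Lambda=\ln(s/a^2)$. Let $q=\min\{Z,1\}$ and $y=\min\{1,s/Z\}$, and put
\[
N=\{(x,t)\in[a,1]^2:xt\le s\}.
\]
Fix a bid $Y$. The first term of \eqref{eq:flat}, on the event $Z\le1$, contributes to expected regret
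\[
\frac1\Lambda\int_a^1\big(\min\{1,s/x\}-Y(x)\big)_+dx\ \ge\ \frac1\Lambda\operatorname{area}\{(x,t)\in N:t>Y(x)\}.
\]
The second term, on the event $Z\ge s$ and after the substitution $t=s/Z$, contributes
\[
\frac1\Lambda\int_a^1\int_0^{\min\{1,s/t\}}\one\{Y(x)\ge t\}\,dx\,dt\ \ge\ \frac1\Lambda\operatorname{area}\{(x,t)\in N:t\le Y(x)\}.
\]
The area of $N$ is $(1-a)^2-(1-s-\kappa)=s-a$. Every bid therefore has expected regret at least $(s-a)/\Lambda=\kappa$, and so $\Lr^\UPA\ge\kappa$.

\emph{Step 3: the function $\beta$.} We define a continuous function $\beta$ on $[0,1]$ in three pieces. On $[\sigma,1]$,
\[
\beta(y)=\frac{s\ln(1/y)}{s-y/2}.
\]
On $[s,\sigma]$, $\beta$ solves the linear equation
\begin{equation}\label{eq:ode}
(t-\tfrac12)\beta'(t)=1-2\beta(t)-h(t),\qquad h(t)=\frac{s}{t^2}\Big(\beta(s/t)+\ln\frac1t\Big),
\end{equation}
backward from $\sigma$. Here $s/t\in[\sigma,1]$, so $h$ is already defined. On $[0,s]$, $\beta$ is constant. We claim that $\beta$ is weakly decreasing and $0\le\beta<1/2$.

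On $[\sigma,1]$ we have $\beta<1$ by \eqref{eq:numbers}, and differentiation gives
\begin{equation}\label{eq:top}
(s/y-\tfrac12)(1+y\beta'(y))=-\tfrac12(1-\beta(y))<0 .
\end{equation}
So $1+y\beta'<0$ there. Also $\beta(\sigma)=\ell\sigma/(2\sigma-1)\in(1/3,\,0.341)$.

For $t\in[s,\sigma]$, let $z=\ln(t/s)\in[0,\ell/2]$. Then
\begin{equation}\label{eq:reflect}
(t-\tfrac12)\beta(s/t)=t\ln(t/s),
\end{equation}
and hence $h(t)=e^{\ell-2z}\big(\ell+z/(2t-1)\big)$, where $1\le1/(2t-1)\le2$. The lower bound $(1+\ell-2z)(\ell+z)$ is concave in $z$, and the upper bound $e^{\ell-2z}(\ell+2z)$ is increasing in $z$. Evaluating them at the endpoints gives
\[
\tfrac13<\min\{\ell(1+\ell),\,3\ell/2\}\le h(t)\le2\ell<0.58 .
\]
For any constant $\gamma$, \eqref{eq:ode} gives
\[
\frac{d}{dt}\Big[(t-\tfrac12)^2(\beta-\gamma)\Big]=(t-\tfrac12)(1-h-2\gamma).
\]
Taking $\gamma=1/3$ shows that $\beta>1/3$ on $[s,\sigma]$. Thus $2\beta+h>1$ and $\beta'<0$ there. Taking $\gamma=0.21$ shows that $\beta(s)\le0.21+0.131\,(0.3672/0.25)^2<1/2$. The claim follows.

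Let $B(t)=\int_t^1\beta$. For $t\in[s,\sigma]$,
\begin{equation}\label{eq:identity}
\frac st-t-B(t)+(t-\tfrac12)\beta(t)+B(s/t)=\frac st\ln\frac1t ,
\end{equation}
because the two sides agree at $\sigma$ and have the same derivative by \eqref{eq:ode}. By \eqref{eq:reflect} and \eqref{eq:identity},
\[
\frac d{dt}\Big[(t-\tfrac12)\big(B(t)-B(s/t)\big)\Big]=\frac{s-\kappa}t-t .
\]
Integrating over $[s,\sigma]$ gives $2(s-\frac12)B(s)=s-s^2-\kappa+\kappa\ell$. Now define
\[
K(t)=\int_a^t\Big(1-x-\frac\kappa x\Big)dx .
\]
By \eqref{eq:constants}, $2K(s)=2(s-a)-s^2+a^2-2\kappa\ln(s/a)=s-s^2-\kappa+\kappa\ell$. Combining this with \eqref{eq:identity} at $t=s$, we obtain
\begin{equation}\label{eq:match}
(s-\tfrac12)B(s)=K(s),\qquad B(s)-(s-\tfrac12)\beta(s)=K'(s).
\end{equation}

\emph{Step 4: the random bid.} Define
\[
A(t)=\begin{cases}0&\text{if }0\le t\le a,\\ K(t)/B(t)&\text{if }a\le t\le s,\\ t-\frac12&\text{if }s\le t\le1.\end{cases}
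\]
By $K(a)=K'(a)=0$ and \eqref{eq:match}, $A$ is continuously differentiable. It is also convex. Indeed, $B$ is affine on $[a,s]$, so differentiating $AB=K$ gives $(A''B^3)'=B^2K'''<0$ there. At the right endpoint,
\[
A''(s-)B(s)=K''(s)+2\beta(s)=h(s)+2\beta(s)-1>0 .
\]
Hence $A''>0$ on $(a,s)$, and $\alpha=A'$ rises continuously from $0$ to $1$. Set
\[
G(x,y)=\begin{cases}\alpha(x)\beta(y)&\text{if }x<y,\\ 1/2&\text{if }x=y,\\ 1-\alpha(y)\beta(x)&\text{if }x>y.\end{cases}
\]
Since $\alpha\beta<1/2$, $G$ is weakly increasing in $x$ and weakly decreasing in $y$. It is continuous off the diagonal, and $G(x,y)+G(y,x)=1$. Draw $U$ uniformly on $(0,1)$, let $Y$ be the left-continuous version of $x\mapsto\sup\{y\in(0,1]:G(x,y)>U\}$, and set $\rb^\circ=1-Y$. Then $\rb^\circ$ is a random bid, and $\Pr(Y(x)\ge y)=G(x,y)$ for $x\ne y$.

\emph{Step 5: its loss.} The expectation of \eqref{eq:flat} is
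\[
\rho(q,y)=y\int_0^qG(x,y)\,dx+q\int_0^yG(x,q)\,dx .
\]
This is symmetric, so it suffices to show $\rho(q,y)\le\kappa$ for $q\le y$. In that region
\begin{equation}\label{eq:rho}
\rho(q,y)=yA(q)\beta(y)+q\big[y-q-(AB)'(q)+\alpha(q)B(y)\big],
\end{equation}
and in particular $\rho(q,q)=2qA(q)\beta(q)$. For $q\ge s$ we have
\[
\rho_y(q,y)=q-\tfrac12\beta(y)+(q-\tfrac12)y\beta'(y).
\]
For $y>\sigma$ this equals $(q-s/y)(1+y\beta'(y))$, by \eqref{eq:top}, and so it has the sign of $s/y-q$. For $q<y<\sigma$, \eqref{eq:ode} gives $-(y-\frac12)\beta'(y)<0.58$. Since $(q-\frac12)y\le q(y-\frac12)$, it follows that $\rho_y\ge0.42q-\frac14>0$. We consider four ranges of $q$.

(i) Let $s\le q\le\sigma$. Then $\rho(q,\cdot)$ is largest at $y=s/q$. By \eqref{eq:reflect}, \eqref{eq:identity} and \eqref{eq:rho},
\[
\rho(q,s/q)=s\ln(q/s)+s\ln(1/q)=\kappa .
\]

(ii) Let $q\ge\sigma$. Then $\rho(q,\cdot)$ is decreasing on $[q,1]$, and
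\[
\frac d{dq}\rho(q,q)=2\big[\rho_y(q,q+)-q(1-2\beta(q))\big]\le0 .
\]
So $\rho(q,y)\le\rho(\sigma,\sigma)=\kappa$.

(iii) Let $a\le q\le s$. Here $(AB)'=K'$, and \eqref{eq:rho} becomes
\[
\frac{\kappa-\rho(q,y)}q=1-y-\alpha(q)B(y)-y\beta(y)\frac{A(q)}q .
\]
The right side is decreasing in $q$, because $A$ is convex and $A(0)=0$. It therefore suffices to check $q=\min\{y,s\}$. For $y\ge s$ this is covered by (i). For $y\le s$ we have $\rho(y,y)=2yA(y)\beta(s)\le\rho(s,s)\le\kappa$.

(iv) Let $q\le a$. Then $\rho(q,y)=q(y-q)\le a(1-a)=\kappa$.

Thus $L^\UPA(\rb^\circ)\le\kappa$, and $\rb^\circ$ is optimal by Step 2.

\emph{Step 6: general values.} Let $x(q)=V(q)/V(Q)$ and $w(q)=V(q)/q$. The first is an increasing homeomorphism of $[0,Q]$ onto $[0,1]$. The second is continuous, positive and weakly decreasing. So \eqref{eq:rescale} defines a random bid. Given a residual supply $S$, the formula $S^\circ(x(q))=S(q)/w(q)$ defines a residual supply on $(0,1]$.

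We have $\rb(q)\ge S(q)$ if and only if $\rb^\circ(x(q))\ge S^\circ(x(q))$. Hence, if $\rb$ wins $q$ at price $P$ against $S$, then $\rb^\circ$ wins $x(q)$ at price $P/w(q)$ against $S^\circ$. For every $q>0$ and every $P$,
\[
V(q)-qP=V(Q)\,x(q)\big(1-P/w(q)\big).
\]
Therefore both the bidder's utility and the best-response utility $\sup_q[V(q)-qS(q)]$ are $V(Q)$ times their counterparts against $S^\circ$. By \eqref{eq:regret}, $L^\UPA(\rb)\le\kappa V(Q)$. For constant $v$ the problem is a rescaling of the one in Step 2, so equality holds.
\end{proof}

\subsection{Comparison of auction formats}

\begin{proof}[Proof of Comparison~\ref{cmp:lower}]
The strict inequality is Theorem~\ref{thm:strict}. For the second inequality we show that, for $q,p>0$,
\begin{equation}\label{eq:claim}
W(q,p)\ge qp\quad\Longrightarrow\quad e\Lr^\PAB\ge4qp .
\end{equation}
Given this, let $L=e\Lr^\PAB/4$. Then $W(q,L/q)\le L$ for all $q$, since otherwise a slightly higher price would violate \eqref{eq:claim}. The bid $b(q)=L/q$ thus has overbidding and underbidding regret at most $L$. At most one of the two terms in \eqref{eq:Rupa} is nonzero, so $\Ld^\UPA\le L$. For constant $v$, equality follows from Section~\ref{sec:example} and Theorem~\ref{thm:pab}.

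To prove \eqref{eq:claim}, rescale quantity and price so that $q=p=1$. Let $w=v(1)>1$ and $\lambda=4-w$. Apply \eqref{eq:average} with $e\Phi(t)=\min\{e,w/(w-t)\}$ for $t<w$, and $\Phi(t)=1$ for $t\ge w$. Then $\int_0^w\Phi=2w/e$ and $(w-t)\Phi(t)\le w/e$. Consequently $eg_\Phi(u)\ge w$ for $u\ge w$, which proves \eqref{eq:claim} if $w\ge4$.

Suppose $w<4$. For $u\le w$ we have $(u-t)\Phi(t)\le u/e$ on $[0,u]$, so
\[
eg_\Phi(u)-\lambda(u-1)\ge\lambda+\int_0^u\big(e\Phi(t)-1-\lambda\big)dt .
\]
We show that the right side is nonnegative. If $1+\lambda\ge e$, it is smallest at $u=w$, where it equals $(w-2)^2$. Otherwise it is smallest at $u=w\lambda/(1+\lambda)$, where it equals $(4-\lambda)\ln(1+\lambda)-\lambda(3-\lambda)$. Now
\[
\ln(1+\lambda)\ge\frac{3\lambda(2+\lambda)}{\lambda^2+6\lambda+6},
\]
since the difference vanishes at zero and has derivative $\lambda^4/[(1+\lambda)(\lambda^2+6\lambda+6)^2]$. The minimum is therefore at least $\lambda(\lambda^3-6\lambda+6)/(\lambda^2+6\lambda+6)$. This is positive, because $\lambda^3-6\lambda+6\ge6-4\sqrt2$.

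Hence $eg_\Phi(v(x))$ is at least $w$ for $x\le1$, and at least $\lambda(v(x)-1)_+$ for $x>1$. Integrating gives $e\Lr^\PAB\ge w+\lambda W(1,1)\ge4$.
\end{proof}

\begin{proof}[Proof of Comparison~\ref{cmp:upper}]
\emph{The upper bound.} Let $\rb\le v$ have uniform-price worst-case loss $L$. By Lemma~\ref{lem:loss}, for all $q$ and $p$,
\begin{equation}\label{eq:two}
q\,\E\rb(q)\le L,\qquad\E\int_0^Q(v-p)_+\one\{\rb\le p\}\,dx\le L .
\end{equation}
We first derive two restrictions on $v$. Take $p=v(q)/2$ and $\pi=\Pr(\rb(q/2)>p)$. The two inequalities give $\pi qp/2\le L$ and $(1-\pi)qp/2\le L$. Adding them,
\begin{equation}\label{eq:point}
qv(q)\le8L .
\end{equation}
Next, let $\theta=1/(e-1)$. For $0<t\le u$,
\[
t+\theta\int_t^u\frac{u-p}p\,dp\ge\theta u,
\]
as the left side is minimized at $t=u/e$. Fix $0<q_1\le q_2\le Q$, and set $p_1=L/q_2$ and $p_2=8L/q_1$. For $x\in[q_1,q_2]$ we have $v(x)\le p_2$. Taking $u=v(x)$ and $t=\max\{\rb(x),p_1\}$ gives
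\[
\theta v(x)\le p_1+\rb(x)+\theta\int_{p_1}^{p_2}(v(x)-p)_+\one\{\rb(x)\le p\}\frac{dp}p ;
\]
if $p_1>v(x)$ this is trivial. Integrating over $[q_1,q_2]$, taking expectations and using \eqref{eq:two}, we get
\begin{equation}\label{eq:increment}
V(q_2)-V(q_1)\le L\Big(e\ln\frac{q_2}{q_1}+e-1+\ln8\Big).
\end{equation}

In the pay-as-bid auction, consider the deterministic bid $b_k=L/(kH_M)$. Its overbidding regret is at most $\sum_kb_k=L$. Its underbidding regret at price $p$ comes from the units with $b_k\le p<v_k$. If there are any, they form an interval $\{k_1,\dots,k_2\}$, with $k_1\ge L/(pH_M)$ and, by \eqref{eq:point}, $k_2\le8L/p$. By \eqref{eq:point} and \eqref{eq:increment}, total regret is at most
\[
L+v_{k_1}+V(k_2)-V(k_1)\le L\big(9+e\ln(8H_M)+e-1+\ln8\big)\le L(e\ln H_M+19).
\]
Taking the infimum over $\rb$ proves the first claim.

\emph{The lower bound.} Let $v_k=e/(k+1)$. In the uniform-price auction the bid $b_k=1/k$ has overbidding regret at most one. If $j$ is the first index with $1/j\le p$, its underbidding regret is at most
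\[
\sum_{k\ge j}\Big(\frac e{k+1}-\frac1j\Big)_+\le\int_j^{ej}\Big(\frac ex-\frac1j\Big)dx=1 .
\]
So $\Ld^\UPA\le1$.

For the pay-as-bid auction, let $p_1=e/(M+1)$ and $\Lambda=\ln(M+1)$. Apply \eqref{eq:average} with $\Phi(t)=\ln(t/p_1)/\Lambda$ on $[p_1,e]$. For $u\in(p_1,e]$ put $\tau=\ln(u/p_1)$, and substitute $t=ue^{-z}$. Then
\[
\Lambda g_\Phi(u)=p_1+u\min_{0\le z\le\tau}\big(z+\tau e^{-z}-ze^{-z}-1\big)\ge u(\ln\tau-1),
\]
because $z+\tau e^{-z}\ge1+\ln\tau$ and $ze^{-z}\le1$. Since also $g_\Phi\ge0$, we have $\Lambda g_\Phi(v_k)\ge\psi(k+1)$, where
\[
\psi(x)=\frac ex\Big(\ln\ln\frac{M+1}x-1\Big)_+,\qquad\psi(M+1)=0 .
\]
The function $\psi$ is decreasing. With $T=\Lambda-\ln2$ and $M\ge2$, it follows that
\[
\Lambda\Lr^\PAB\ge\int_2^{M+1}\psi(x)\,dx=e\int_0^T(\ln\tau-1)_+\,d\tau\ge eT(\ln T-2).
\]
Hence $\Lr^\PAB\ge e\ln\ln M-O(1)$. The final claim follows from $\Lr\le\Ld$ in each format and $\ln H_M=\ln\ln M+o(1)$.
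\end{proof}

\end{document}
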